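\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\Sl}{\mathrm{SL}}\newcommand{\Or}{\mathrm O}
\newcommand{\oca}{\mathcal O}\newcommand{\uca}{\mathcal U}\newcommand{\fca}{\mathcal F}
\newcommand{\pca}{\mathcal P}\newcommand{\qca}{\mathcal Q}\newcommand{\sca}{\mathcal S}
\newcommand{\vp}{\varphi}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\im}{\mathrm i}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Density of compact ERP $G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
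We prove that a complete, simply connected, extremally Ricci pinched closed $G_2$-structure with nonzero torsion is a smooth limit of compact ones if and only if its scalar curvature is constant. These limits form an infinite-dimensional family. The compact manifolds are $4$-torus bundles over closed hyperbolic $3$-manifolds. We obtain them by approximating every complete maximal spacelike $3$-fold in $\HH^{3,2}$ by ones whose stabilizer in $\Sl_4(\ZZ)$ is cocompact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A closed $G_2$-{\it structure} on a $7$-manifold $M$ is a closed positive $3$-form $\vp$. It induces a metric and an orientation, and it is torsion-free precisely when the $2$-form $\tau:=-\ast d\ast\vp$ vanishes. The scalar curvature is $-\frac12|\tau|^2$. Bryant \cite[Corollary 3]{B} showed that $\int_M\operatorname{scal}^2\leq 3\int_M|\operatorname{Ric}|^2$ when $M$ is compact, with equality if and only if
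\begin{equation}\label{ERP}
d\tau=\tfrac16|\tau|^2\vp+\tfrac16\ast(\tau\wedge\tau).
\end{equation}
Closed $G_2$-structures satisfying \eqref{ERP}, compact or not, are called {\it extremally Ricci pinched} (ERP). The compact ones have constant scalar curvature \cite[Remark 13]{B}.

Cleyton and Ivanov \cite{CI} conjectured that a compact ERP structure with $\tau\ne0$ must be locally equivalent to a homogeneous example found by Bryant. Kath and Lauret \cite{KL} disproved this with a compact quotient of a solvable Lie group, and Ball \cite{Ba} gave compact quotients of one more of the five homogeneous ERP structures. As Kennon \cite{K} recently noted, the compact examples in the literature are all locally homogeneous.

Noncompact examples are plentiful. Endow $V:=\Lambda^2(\RR^4)^*$ with the form of signature $(3,3)$ given by $\alpha\wedge\beta=2\la\alpha,\beta\ra\,dy^{1234}$, and let $\HH^{3,2}:=\{x\in V:\la x,x\ra=-1\}$. By a {\it maximal submanifold} we mean a connected spacelike $3$-dimensional submanifold $\Sigma\subset\HH^{3,2}$ with zero mean curvature. Ball \cite{Ba} attached to each of them an ERP structure $\vp_\Sigma$ on $M_\Sigma:=\Sigma\times\RR^4$ (see Section \ref{ball}). By work of Seppi, Smith and Toulisse \cite{SST}, the complete maximal submanifolds are parametrized by an open set of $1$-Lipschitz maps $S^2\to S^2$, which contains all contractions.

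We show that the conjecture of Cleyton and Ivanov fails as badly as Bryant's constraint on the scalar curvature allows. Say that $(M,\vp)$ is a {\it limit} of a sequence $(M_j,\vp_j)$ of connected manifolds if there are open sets $U_j$ exhausting $M$ and embeddings $f_j:U_j\to M_j$ such that $f_j^*\vp_j\to\vp$ smoothly on compact sets.

\begin{theorem}\label{main}
Let $(M,\vp)$ be a complete, simply connected ERP structure which is not torsion-free. The following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $(M,\vp)$ is a limit of compact ERP manifolds.
\item The scalar curvature is constant.
\item Up to scaling, $(M,\vp)$ is equivalent to $(M_\Sigma,\vp_\Sigma)$ for a complete maximal submanifold $\Sigma\subset\HH^{3,2}$.
\end{enumerate}
Moreover, there is a single sequence of compact ERP manifolds which has every such $(M_\Sigma,\vp_\Sigma)$ as a limit. Its members are $T^4$-bundles with injective monodromy over closed hyperbolic $3$-manifolds.
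\end{theorem}

In particular, any closed local condition that holds for all compact ERP structures also holds for all complete ones of constant negative scalar curvature. We do not determine which $3$-manifolds occur as bases, nor whether a complete ERP structure can have nonconstant scalar curvature.

The main point is the implication (iii)$\Rightarrow$(i). The lattices in \cite{KL} have the form $\Lambda\ltimes\ZZ^4$, where $\Lambda\cong\ZZ^3$ is a subgroup of $\Sl_4(\ZZ)$ acting cocompactly on a flat maximal submanifold. We replace $\Lambda$ by the groups in the following theorem, an analogue of the ubiquity of surface subgroups due to Kahn and Markovic \cite{KM}.

\begin{theorem}\label{dense}
Every complete maximal submanifold of $\HH^{3,2}$ is the limit, smoothly on compact sets, of complete maximal submanifolds $\Sigma_j$ with the following property: a subgroup $\Lambda_j\subset\Sl_4(\ZZ)$ acts freely and properly on $\Sigma_j$, and $\Sigma_j/\Lambda_j$ is a closed manifold admitting a hyperbolic metric.
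\end{theorem}

The closest earlier result is due to Lee \cite{L}, who found infinitely many $\HH^{3,2}$-convex cocompact subgroups of $\Sl_4(\ZZ)$ by bending one Coxeter group. Combined with \cite{SST} and \cite{Ba}, his groups already give compact ERP manifolds, all over the same base.

Our proof has three ingredients. The first is that the boundary of any $\Sigma$ can be approximated by repeatedly folding the boundary of a totally geodesic $\HH^3$ along hyperplanes. The second is that generic rational folds can be carried out on suitable closed manifolds without losing integrality. The third provides a closed manifold to start from. This is not automatic: a rational $4$-dimensional subspace of $V$ meets every rational isotropic $3$-dimensional subspace, so the arithmetic quotient of any rational $\HH^3$ has cusps. We remove them by means of explicit polyhedra, indexed by the solutions of a Pell equation.

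The polyhedra are given in Section \ref{poly} and the folding is done in Section \ref{fold}. Section \ref{geom} contains the $G_2$-geometry, including the implication (ii)$\Rightarrow$(iii), which rests on work of Fine and Yao, Sekigawa and Ishihara.

\section{An explicit family of integral polyhedra}\label{poly}

Let $V_\QQ:=\Lambda^2(\QQ^4)^*$ and let $r_v$ denote the reflection along a non-null vector $v$. A subgroup of $\Or(V_\QQ)$ is {\it arithmetic} if it is commensurable with the stabilizer of a lattice. Arithmetic groups are virtually torsion-free, they are stable under finite intersections and conjugation in $\Or(V_\QQ)$, and the image of $\Sl_4(\ZZ)$ is one of them (see \cite{Mo}).

\subsection{The polyhedra}
Let $K=\QQ(\sqrt{-3})\subset\CC$, with ring of integers $\oca$, and write $z\cdot z':=\operatorname{Re}(z\overline{z'})$. Since $V_\QQ$ is split, we may identify it with the space of $x=(z,w,a,b)\in K^2\oplus\QQ^2$, where
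$$
\la x,x\ra=|z|^2-|w|^2-ab .
$$
Put $L:=\oca\oplus\oca\oplus\ZZ\oplus\frac12\ZZ$ and $V_0:=\{w=0\}\subset V$. The points $\frac1t(z,0,1,|z|^2+t^2)$, with $z\in\CC$ and $t>0$, form a copy $\HH^3\subset V_0$ of the upper half-space. For $\lambda\in\oca$ define
$$
v_\lambda:=(\lambda,0,1,|\lambda|^2-\tfrac12),\qquad T_\lambda(x):=(z+a\lambda,\,w,\,a,\,b+2z\cdot\lambda+a|\lambda|^2).
$$
Then $\la v_\lambda,v_{\lambda'}\ra=\frac12(1-|\lambda-\lambda'|^2)$, and $T_\lambda$ is an isometry acting on $\HH^3$ as the translation by $\lambda$. The polyhedron
$$
P:=\{x\in\HH^3:\la x,v_\lambda\ra\le0\ \ \forall\lambda\}=\{|z-\lambda|^2+t^2\geq\tfrac12\ \ \forall\lambda\}
$$
is right-angled. Its faces are compact hexagons lying over the Voronoi cells of $\oca$, whose circumradius is $1/\sqrt3<1/\sqrt2$. The images of $P$ under $W:=\la r_{v_\lambda}\ra$ tile $\HH^3$. We call them {\it cells}, and we call the mirrors of $W$ {\it walls}. The group $G:=W\rtimes\{T_\lambda\}$ is a lattice in the isometry group of $\HH^3$, and the stabilizer of $P$ in $G$ is $\{T_\lambda\}$.

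The equation $3k^2-2l^2=1$ has infinitely many solutions in positive integers, obtained from $(1,1)$ by iterating $(k,l)\mapsto(5k+4l,6k+5l)$. For a solution with $k\geq2$, and for $\zeta^3=1$, set
$$
n_\zeta:=\sqrt{-3}\,\zeta,\qquad h:=k+\tfrac23l\sqrt{-3},\qquad R_k:=(3k^2-\tfrac12)^{1/2},
$$
$$
s_\zeta:=(2n_\zeta,-3,0,6k),\qquad c:=(0,-h,-1,R_k^2).
$$
As $|h|^2=3k^2-\frac23$, we have $\la s_\zeta,s_\zeta\ra=3$ and $\la c,c\ra=\frac16$. Also
\begin{equation}\label{pair}
\la x,s_\zeta\ra=2z\cdot n_\zeta+3\operatorname{Re}w-3ka,\qquad \la x,c\ra=w\cdot h+\tfrac12(b-aR_k^2),
\end{equation}
and in particular
\begin{equation}\label{gram}
\la s_\zeta,c\ra=0,\qquad\la v_\lambda,s_\zeta\ra=2\lambda\cdot n_\zeta-3k,\qquad\la v_\lambda,c\ra=\tfrac12(|\lambda|^2-3k^2).
\end{equation}
Let $P_k\subset P$ be defined by $\la x,s_\zeta\ra\le0$ and $\la x,c\ra\le0$. This is the part of $P$ which lies inside the hemisphere $|z|^2+t^2=R_k^2$ and over the equilateral triangle $D_k:=\{z:z\cdot n_\zeta\le\frac32k\ \forall\zeta\}$, whose vertices are the points $-kn_\zeta\in\oca$. Thus $P_k$ is compact and has four {\it new} faces, three sides and a top. Any compact subset of $P$ lies in $P_k$ and misses the new faces once $k$ is large. We call $v_\lambda,s_\zeta,c$ the {\it roots}; note that $s_\zeta,c\notin V_0$.

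\begin{lemma}\label{roots}
The maps $T_\lambda$ and the reflections along the roots preserve $L$. Two different roots which are orthogonal to the same point of $P_k$ are orthogonal to each other. The dihedral angles of $P_k$ in $\HH^3$ are obtuse between the top and the sides, and right otherwise.
\end{lemma}

\begin{proof}
Clearly $T_\lambda L=L$. For $x\in L$ one has $\la x,v_\lambda\ra\in\frac14\ZZ$, and \eqref{pair} gives $\la x,s_\zeta\ra\in\frac32\ZZ$ and $\la x,c\ra\in\frac14\ZZ$. The three reflections subtract $4\la x,v_\lambda\ra v_\lambda$, $\frac23\la x,s_\zeta\ra s_\zeta$ and $12\la x,c\ra c$ from $x$. Since $v_\lambda,s_\zeta,3c\in L$, they preserve $L$.

We now go through the pairs of roots, using \eqref{gram}. The hemispheres of $v_\lambda$ and $v_{\lambda'}$ meet only if $|\lambda-\lambda'|=1$. The distance from $\lambda$ to the line through a side of $D_k$ is a multiple of $\sqrt3/2>1/\sqrt2$. So the hemisphere of $v_\lambda$ meets the plane of $s_\zeta$ only if $\lambda$ is on that line, and it meets $P_k$ only if $\lambda\in D_k$. Two side planes meet over a vertex of $D_k$, where $|z|>R_k$, hence outside $P_k$. Finally, if $\lambda\in\oca\cap D_k$ is not a vertex, then
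$$
|\lambda|^2\le3k^2-3k+1<3k^2-\sqrt6\,k<(R_k-1/\sqrt2)^2,
$$
so its hemisphere misses the top. This proves the second claim.

The outward normals in $\HH^3$ are the orthogonal projections of the roots to $V_0$. For two orthogonal roots these remain orthogonal if one of the roots is a $v_\lambda$. The projections of $s_\zeta$ and $c$ have product $3k>0$.
\end{proof}

\subsection{Removing the cusps}
A continuous map $\phi$ into $\HH^{3,2}$ is {\it acausal} if $\la\phi(x),\phi(y)\ra<-1$, i.e., $\phi(x)-\phi(y)$ is spacelike, for all $x\ne y$.

\begin{definition}
Let $\Gamma$ be an arithmetic group. A {\it $\Gamma$-manifold} is a closed topological $3$-manifold $N$, possibly disconnected, which admits a locally CAT$(-1)$ metric, together with an open cover $\{N_\alpha\}$, acausal maps $\phi_\alpha:N_\alpha\to\HH^{3,2}$, called {\it charts}, and a locally constant cocycle $\gamma_{\alpha\beta}:N_\alpha\cap N_\beta\to\Gamma$ such that $\phi_\alpha=\gamma_{\alpha\beta}\phi_\beta$.
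\end{definition}

The next proof combines the polyhedra $P_k$ with Scott's convex hull argument (\cite{Sc}, see also \cite{ALR}) and the usual reflection construction \cite{D}.

\begin{proposition}\label{close}
Let $\Gamma\subset\Or(L)$ be torsion-free of finite index, and suppose that a subgroup $\Delta\subset\Gamma\cap G$ acts cocompactly on a nonempty closed convex set $C\subset\HH^3$. Then $\operatorname{int}(C)/\Delta$ is an open subset of a $\Gamma$-manifold $N$, in such a way that the local inverses of $\operatorname{int}(C)\to\operatorname{int}(C)/\Delta$ are charts, related to each other by the corresponding elements of $\Delta$.
\end{proposition}

\begin{proof}
We use the following standard property of the nearest point projection $\pi$ onto a closed convex subset of $\HH^3$. For a universal constant $\delta>0$,
\begin{equation}\label{thin}
d(\pi x,\pi y)\geq\delta\quad\Longrightarrow\quad[x,y]\text{ passes within $\delta$ of both $\pi x$ and $\pi y$.}
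\end{equation}
Let $\widehat C$ be the intersection of the closed half-spaces that are bounded by walls and contain $C$ in their interior. It is a $\Delta$-invariant convex union of cells, and $C\subset\operatorname{int}\widehat C$. Call a face {\it inner} if it is shared by two cells of $\widehat C$.

We claim that the inner faces lie within bounded distance of $C$. Let $x$ be a point of an inner face, $\Pi$ the wall containing that face, and $\pi$ the projection onto $\Pi$. The wall $\Pi$ meets $C$, so \eqref{thin} shows that $\pi(C)$ lies within $\delta$ of $C$. The set $\pi(C)$ is convex, because $\pi$ is induced by a linear map. The walls orthogonal to $\Pi$ tile it by compact right-angled hexagons, and no line of this tiling strictly separates $x$ from $\pi(C)$, because $x\in\widehat C$. Now every geodesic ray in $\Pi$ crosses a line that strictly separates its origin from a neighborhood of its endpoint. The unit tangent bundle of $\Pi$ is compact modulo the symmetries of the tiling. Hence there is a universal $R$ such that any point is strictly separated by a line from any half-plane at distance at least $R$. Thus $d(x,\pi(C))\le R$, proving the claim.

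It follows that $\widehat C$ has finitely many inner faces and cells modulo $\Delta$. As $\Delta$ has no parabolic elements, it permutes the cells freely. So each cell $E\subset\widehat C$ has finitely many inner faces and meets $C$ in a compact set, and we can choose $g_E\in G$ with $E=g_EP$ and $g_{\gamma E}=\gamma g_E$ for $\gamma\in\Delta$. Take $k$ so large that, for all $E$, the set $C\cap E$ and the inner faces of $E$ lie in $g_EP_k$ and miss its new faces. Then
$$
Z:=\bigcup_{E\subset\widehat C}g_EP_k
$$
is $\Delta$-cocompact and contains $C$ in its interior. Near a point of a new face, $Z$ coincides with a single $g_EP_k$. Near any other point it coincides with $\widehat C$. By Lemma \ref{roots}, near each $x\in Z$ the set $Z$ is therefore defined by inequalities $\la\cdot,v\ra\le0$, where $v$ runs over a set $I_x$ of mutually orthogonal $G$-translates of roots. We have $I_{\gamma x}=\gamma I_x$ for $\gamma\in\Delta$, and $I_y=I_x\cap y^\perp$ for $y$ near $x$. The span of $I_x$ is positive definite, so it projects injectively to $V_0$, and $Z$ is a manifold with corners. Let $J_x\subset\Or(L)$ be the finite abelian group generated by the $r_v$, $v\in I_x$.

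Let $X$ be the quotient of $\Or(L)\times Z$ by the relations $(g\gamma,x)\sim(g,\gamma x)$ for $\gamma\in\Delta$ and $(gj,x)\sim(g,x)$ for $j\in J_x$. Put $f[g,x]:=gx$. Since $\Delta$ acts freely and properly on $Z$, a neighborhood of $[g,x]$ consists of the points $[gj,y]$ with $j\in J_x$ and $y$ near $x$, and this is a $3$-ball. If $j$ is the product of the $r_v$ with $v\in I\subset I_x$, then
$$
\la jy,y'\ra=\la y,y'\ra-2\sum_{v\in I}\frac{\la y,v\ra\la y',v\ra}{\la v,v\ra}\le-1,
$$
with equality only if $y=y'$ and $j\in J_y$. So $f$ is locally acausal.

The group $\Or(L)$ acts properly and cocompactly on $X$, and $f$ is equivariant. Let $N:=\Gamma\backslash X$, with charts obtained by composing $f$ with local sections of $X\to N$. The map $x\mapsto[1,x]$ induces the required embedding of $\operatorname{int}(C)/\Delta$, since its composition with $N\to Z/\Delta$ is the inclusion. Finally, by Lemma \ref{roots} the metric of $Z$ makes $N$ a hyperbolic cone-manifold, singular along disjoint closed geodesics with cone angle greater than $2\pi$. Such a metric is locally CAT$(-1)$.
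\end{proof}

\section{Folding and periodic graphs}\label{fold}

\subsection{Graphs and spheres}
Fix an orthogonal splitting $V=\RR^3\oplus\RR^3$ with $\la x,x\ra=|x_+|^2-|x_-|^2$. An {\it entire graph} is a subset $Y\subset\HH^{3,2}$ which is the graph of a map $F:\RR^3\to\RR^3$ with $|F(a)-F(b)|<|a-b|$ for $a\ne b$.

We identify the set of null rays with $S^2\times S^2$, and call a subset $S$ of it a {\it sphere} if it is the graph of a $1$-Lipschitz map $S^2\to S^2$. Equivalently, $S$ is homeomorphic to $S^2$ and $\la S,S\ra\le0$. With the Hausdorff topology the spheres form a compact space $\sca$, on which $\Or(V)$ acts. Pairing a null ray $x$ with the point of $S$ that has the same first component, we see that
\begin{equation}\label{max}
x\in S\quad\Longleftrightarrow\quad\la x,S\ra\le0 .
\end{equation}
The set $\partial Y$ of null rays at which an entire graph $Y$ accumulates satisfies $\la\partial Y,Y\cup\partial Y\ra\le0$ and projects onto $S^2$, so it is a sphere. Moreover,
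\begin{equation}\label{conv}
0\text{ is not in the convex hull of }\partial Y .
\end{equation}
Otherwise $Y\subset x^\perp$ for some $x\in\partial Y$, which gives $1=(F(x_+)-F(0))\cdot x_-<1$.

An entire graph is {\it $\Gamma$-periodic} if a word-hyperbolic subgroup of $\Gamma$ acts freely, properly and cocompactly on it. Let $\sca_\Gamma\subset\sca$ be the closure of the set of boundaries of $\Gamma$-periodic graphs. The aim of this section is the following result.

\begin{theorem}\label{spheres}
For every arithmetic group $\Gamma$ and every entire graph $Y$, one has $\partial Y\in\sca_\Gamma$.
\end{theorem}

\begin{lemma}\label{dev}
If $\phi_\alpha$ is a chart of a $\Gamma$-manifold $N$ and $N_\alpha$ is connected, then $\phi_\alpha(N_\alpha)$ is contained in a $\Gamma$-periodic graph.
\end{lemma}

\begin{proof}
The cocycle defines a $\Gamma$-covering of $N$, on which the charts define an equivariant, locally acausal map $f$. Let $X$ be the component containing the copy of $N_\alpha$ on which $f=\phi_\alpha$, and put $p:=f_+:X\to\RR^3$. Then
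$$
|p(x)-p(y)|^2\geq q(x,y):=\la f(x)-f(y),f(x)-f(y)\ra .
$$
So $p$ is locally injective, hence a local homeomorphism. The function $q$ is invariant under the stabilizer of $X$ in $\Gamma$, which acts cocompactly. Hence there is $\epsilon>0$ such that every $x$ has a compact neighborhood $B$ on which $f$ is acausal and such that $q(x,\cdot)\geq\epsilon^2$ on $\partial B$. Thus $p$ has a section through $x$ over the open $\epsilon$-ball about $p(x)$. It follows that $p$ is a covering, and so a homeomorphism.

Therefore $f(X)$ is the graph of a map that strictly decreases distances locally, and so also globally. The stabilizer of $X$ is the fundamental group of a component of $N$, which is word-hyperbolic.
\end{proof}

\subsection{Closing up a configuration of planes}
Call $u\in V_\QQ$ {\it generic} if $u^\perp$ contains no nonzero rational null vector of $V_0$. In that case $\Pi_u:=\HH^3\cap u^\perp$ is a plane or is empty.

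\begin{lemma}\label{gen}
Given $g_1,\dots,g_n\in\Or(V_\QQ)$, the vectors $u\in V_\QQ$ such that all $g_iu$ are generic are dense in $V$.
\end{lemma}

\begin{proof}
Let $q_0(u):=\la u_0,u_0\ra$, where $u_0$ is the projection of $u$ to $V_0$. If $e\in V_0$ is a nonzero rational null vector, then by Witt's theorem $(e^\perp\cap V_0)/\RR e$ is isometric over $\QQ$ to $K$ with its norm form. So if $u$ is not generic, $q_0(u)$ is a norm from $K$, and it cannot have valuation $1$ at a prime $p\equiv2\pmod 3$. Choose distinct such primes $p_1,\dots,p_n$. The condition that $q_0(g_iu)$ has valuation $1$ defines a nonempty open subset of $V_\QQ\otimes\QQ_{p_i}$. The lemma follows by weak approximation.
\end{proof}

The next lemma is a combination result in the spirit of \cite{G,BC}. Planes with a common intersection were closed up in a similar way in \cite{BV}.

\begin{lemma}\label{comb}
Let $\Gamma\subset\Or(L)$ be torsion-free of finite index, $\uca$ a finite set of generic vectors and $B\subset\HH^3$ an open ball. There is a subgroup $\Delta\subset\Gamma\cap G$ such that:
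\begin{enumerate}[{\rm (a)}]
\item $\Delta$ acts cocompactly on a closed convex set $C$ whose interior contains $B$ and all $\Pi_u$, $u\in\uca$, and $B$ embeds in $C/\Delta$.
\item The following set is open, contains $B$ and meets every $\Delta$-orbit:
$$
O:=\{x\in\HH^3:\text{ if $\gamma\in\Delta$, $u\in\uca$ and $\gamma u\perp x$, then $\gamma u=u$}\}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fca$ consist of the planes $\Pi_u$, their nonempty intersections, the center $o$ of $B$, and finitely many more points, chosen so that every member of $\fca$ contains a point belonging to $\fca$. For $F\in\fca$ let $G_F$ be the group of elements of $\Gamma\cap G$ that fix $F^\perp\subset V$ pointwise. It is trivial if $F$ is a point. If $F$ is a line or a plane, its span is rational and anisotropic over $\QQ$, so the integral orthogonal group of the span acts cocompactly on $F$ (see \cite{Mo}). The lattice $G$ has finite index in the pointwise stabilizer of $V_0^\perp$ in $\Or(L)$, so $G_F$ also acts cocompactly on $F$. It is infinite cyclic or a closed surface group.

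Put $F\wedge F':=F\cap F'$ if this is nonempty, and otherwise let $F\wedge F'$ be a point of $F$ belonging to $\fca$. There is a constant $D_0$ such that the projection $\pi_F(F')$ always lies within $D_0$ of both $F\wedge F'$ and $F'$. Indeed, if $F$ and $F'$ meet, then on $F'$ the map $\pi_F$ shrinks $\tanh d(\cdot,F\cap F')$ by a definite factor. If they are disjoint, a common ideal point would be the radical of the intersection of their spans, hence rational. This is excluded, so $\pi_F(F')$ is bounded. Set $D:=2D_0+3\delta$, with $\delta$ as in \eqref{thin}.

Consider finite index subgroups $A_F\subset G_F$ such that $A_{F'}\subset A_F$ whenever $F'\subset F$, and let $\Delta$ be the group they generate. Note that $A_{F\wedge F'}\subset A_F\cap A_{F'}$. Call the system {\it $R$-separated} if, for all $F',F''\subset F$ in $\fca$ and $a\in A_F$, the inequality $d(F',aF'')\le R$ implies $a\in A_{F'}A_{F''}$.

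\smallskip\noindent{\it Step 1. If the system is $(R+D)$-separated, then $\Delta o$ is quasiconvex and}
\begin{equation}\label{PR}
\gamma\in\Delta,\quad F,F'\in\fca,\quad d(F,\gamma F')\le R\quad\Longrightarrow\quad\gamma\in A_FA_{F'} .
\end{equation}
Write $\gamma=a_0\cdots a_n$ with $a_i\in A_{F_i}$, $F_0=F$, $F_n=F'$ and $n\geq1$ minimal. Suppose that $n\geq2$. Let $C_i:=a_0\cdots a_iF_i$ and let $\pi_i$ be the projection onto $C_i$. For $0<i<n$, the triple $(C_{i-1},C_i,C_{i+1})$ is a translate of $(F_{i-1},F_i,a_iF_{i+1})$. By minimality $a_i\notin A_{F_{i-1}}A_{F_{i+1}}$, so $F_i\wedge F_{i-1}$ and $a_i(F_i\wedge F_{i+1})$ are more than $R+D$ apart. Hence
\begin{equation}\label{far}
d(\pi_iC_{i-1},\pi_iC_{i+1})>R+3\delta .
\end{equation}
Let $x\in C_0$. We show by induction that $d(\pi_ix,\pi_iC_{i-1})\le\delta$ for $1\le i\le n$. This is clear for $i=1$. If it holds for some $i<n$, put $x':=\pi_{i+1}x$. By \eqref{far} and \eqref{thin}, the segment $[x,x']$ contains a point within $\delta$ of $C_i$. The $1$-Lipschitz map $\pi_{i+1}$ sends that point to $x'$, which gives the case $i+1$.

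Symmetrically, $d(\pi_iy,\pi_iC_{i+1})\le\delta$ for $y\in C_n$ and $i<n$. Thus $d(x,y)\geq d(\pi_ix,\pi_iy)>R+\delta$ for $0<i<n$, and \eqref{PR} follows.

Now take $F=F'=\{o\}$ and $\gamma\ne1$, so that $n\geq2$. By \eqref{thin}, the segment $[o,\gamma o]$ passes within $\delta$ of $\pi_io$ and $\pi_i\gamma o$ for $0<i<n$. So for $1\le i\le n$ it contains a point $z_i$ within $2\delta+D_0$ of both $C_{i-1}$ and $C_i$. Put $z_0=o$ and $z_{n+1}=\gamma o$. The segments $[z_i,z_{i+1}]$ cover $[o,\gamma o]$, and each stays within $2\delta+D_0$ of $C_i$. Each $C_i$ lies in a fixed neighborhood of $\Delta o$, so $\Delta o$ is quasiconvex.

\smallskip\noindent{\it Step 2. For every $R$ there is an $(R+D)$-separated system.}
Choose the cyclic groups $A_\ell$ of the lines $\ell\in\fca$ so deep that the system of points and lines is $(R+2D)$-separated. By Step 1 applied to this subfamily, the group generated by the $A_\ell$ satisfies \eqref{PR} for points and lines, with $R+D$ in place of $R$.

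Let $\Pi\in\fca$ be a plane and let $A^0\subset G_\Pi$ be generated by the $A_\ell$ with $\ell\subset\Pi$. For $F',F''\subsetneq\Pi$, the elements $a\in G_\Pi$ with $d(F',aF'')\le R+D$ form finitely many double cosets $A_{F'}gA_{F''}$, by cocompactness. Finitely generated subgroups of surface groups are separable \cite{Sc}. So there is a finite index subgroup $A_\Pi\subset G_\Pi$ which contains $A^0$ and none of the representatives $g\notin A^0$. Any $a\in A_\Pi$ with $d(F',aF'')\le R+D$ then lies in $A^0$, and hence in $A_{F'}A_{F''}$. The condition is trivial if $F'$ or $F''$ is $\Pi$.

\smallskip\noindent{\it Step 3.}
Take such a system with $R$ the diameter of $B$. The convex hull of the quasiconvex set $\Delta o$ lies within bounded distance of it, and a large closed neighborhood $C$ of this hull contains $B$ and the $\Pi_u$ in its interior. By \eqref{PR} with $F=\{o\}$, the ball $B$ embeds in the quotient and lies in $O$. The complement of $O$ is a locally finite union of planes, so $O$ is open.

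An orbit that misses all the $\Pi_u$ lies in $O$. In any other orbit, choose a point $x$ lying on some $F\in\fca$ of least possible dimension. If $x\in\gamma\Pi_u$, then $\gamma=ab$ with $a\in A_F$ and $b\in A_{\Pi_u}$ by \eqref{PR}. Thus $a^{-1}x\in F\cap\Pi_u$, so $F\subset\Pi_u$ by minimality. Hence $\gamma\in A_{\Pi_u}$ and $\gamma u=u$. This shows that $x\in O$.
\end{proof}

\begin{definition}
A $\Gamma$-manifold is {\it adapted} to a set $\uca\subset V_\QQ$ if some of its charts are {\it marked}, in such a way that the following holds. If $\phi_\alpha$ is marked, $x\in N_\alpha\cap N_\beta$, $u\in\uca$ and $\phi_\alpha(x)\perp u$, then $\phi_\beta$ is marked and $\gamma_{\alpha\beta}(x)u=u$.
\end{definition}

\begin{proposition}\label{base}
For every arithmetic group $\Gamma$, finite set $\uca$ of generic vectors and open ball $B\subset\HH^3$, there is a $\Gamma$-manifold adapted to $\uca$ with a marked chart that is a homeomorphism onto $B$.
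\end{proposition}

\begin{proof}
Shrinking $\Gamma$, we may assume that it is torsion-free and contained in $\Or(L)$. Apply Lemma \ref{comb} and then Proposition \ref{close}. The images of the planes $\Pi_u$ form a compact subset $N_\uca$ of $\operatorname{int}(C)/\Delta\subset N$. As marked charts take the local inverses of $\operatorname{int}(C)\to\operatorname{int}(C)/\Delta$ with values in $O$; their domains cover $\operatorname{int}(C)/\Delta$. As unmarked charts take the restrictions of the charts of $N$ to $N\setminus N_\uca$.

Suppose that $\phi_\alpha$ is marked and $\phi_\alpha(x)\perp u$. Then $x\in N_\uca$, so every chart $\phi_\beta$ at $x$ is marked. The point $\phi_\beta(x)\in O$ is orthogonal to $\gamma_{\alpha\beta}(x)^{-1}u$, so this vector equals $u$.
\end{proof}

\subsection{Folding}
For a timelike vector $\rho$, the {\it fold} $\Phi_\rho:V\to V$ equals $r_\rho$ on the half-space $\la\cdot,\rho\ra>0$ and the identity elsewhere. Writing $t^+:=\max(t,0)$,
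$$
\Phi_\rho(x)=x+\frac{2\la x,\rho\ra^+}{|\la\rho,\rho\ra|}\,\rho .
$$
This map is continuous and positively homogeneous, and
\begin{equation}\label{expand}
\la\Phi_\rho x,\Phi_\rho x\ra=\la x,x\ra,\qquad\la\Phi_\rho x,\Phi_\rho y\ra\le\la x,y\ra .
\end{equation}
In particular, folds preserve acausality.

To fold a closed manifold, we cut and paste it with its mirror image. A similar operation on hypersurfaces of hyperbolic manifolds appears in \cite{HJ}.

\begin{lemma}\label{double}
Let $\rho\in V_\QQ$ be timelike and $r:=r_\rho$. Let $N$ be a $(\Gamma\cap r\Gamma r)$-manifold adapted to $\uca\cup r\uca\cup\{\rho\}$. Then a double cover $N'$ of $N$ is a $\Gamma$-manifold adapted to $\uca$, and $\Phi_\rho\circ\phi_\alpha$ is a marked chart of $N'$ for every marked chart $\phi_\alpha$ of $N$.
\end{lemma}

\begin{proof}
Put $h_\alpha:=\la\phi_\alpha,\rho\ra$ if $\phi_\alpha$ is marked, and $h_\alpha:=1$ otherwise. If $h_\alpha$ vanishes at a point of $N_\alpha\cap N_\beta$, then near that point $\gamma_{\alpha\beta}$ fixes $\rho$, hence commutes with $r$, and $h_\alpha=h_\beta$. So the sign of $h_\alpha/h_\beta$, taken to be $1$ at the zeros, is a locally constant cocycle. It defines a double cover $N'$, covered by the sets $N_\alpha\times\{\epsilon\}$ with $\epsilon=\pm1$, on which the sign of $\epsilon h_\alpha$ is a globally defined function with values in $\{-1,0,1\}$.

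Let $g:N'\to\{1,r\}$ equal $r$ exactly where this sign is $1$, and define
$$
\phi'_{\alpha,\epsilon}:=g\,\phi_\alpha,\qquad\gamma':=g\,\gamma_{\alpha\beta}\,g .
$$
If $\phi_\alpha$ is marked, then $\phi'_{\alpha,\epsilon}=\Phi_{\epsilon\rho}\circ\phi_\alpha$, and we mark it. Otherwise $\phi'_{\alpha,\epsilon}$ is $\phi_\alpha$ or $r\phi_\alpha$. In all cases it is continuous and acausal. The cocycle $\gamma'$ relates these maps and takes values in $\Gamma$. It is locally constant, because $g$ is so away from the zeros, and $\gamma'=\gamma_{\alpha\beta}$ near them.

Finally, suppose that $\phi_\alpha$ is marked and $g\phi_\alpha(x)\perp u\in\uca$ at a point of an overlap. Then $\phi_\alpha(x)\perp gu\in\uca\cup r\uca$. So $\phi_\beta$ is marked and $\gamma_{\alpha\beta}(x)gu=gu$, that is, $\gamma'u=u$.
\end{proof}

\begin{proposition}\label{folded}
Let $\Phi=\Phi_{\rho_m}\circ\dots\circ\Phi_{\rho_1}$, where the $\rho_i\in V$ are timelike. Then the rays through $\Phi(\partial\HH^3)$ form a sphere, which belongs to $\sca_\Gamma$ for every arithmetic group $\Gamma$.
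\end{proposition}

We call these the {\it folded spheres}.

\begin{proof}
Suppose first that the $\rho_i$ are rational, and write $r_i:=r_{\rho_i}$. Starting from $\Gamma_m:=\Gamma$ and $\uca_m:=\emptyset$, define
$$
\Gamma_{i-1}:=\Gamma_i\cap r_i\Gamma_ir_i,\qquad\uca_{i-1}:=\uca_i\cup r_i\uca_i\cup\{\rho_i\}.
$$
Then $\Gamma_0$ is arithmetic, and $\uca_0$ consists of the vectors $r_1^{\epsilon_1}\cdots r_{i-1}^{\epsilon_{i-1}}\rho_i$ with $\epsilon_j\in\{0,1\}$. If these are all generic, we apply Proposition \ref{base} to $(\Gamma_0,\uca_0)$, then Lemma \ref{double} $m$ times, and then Lemma \ref{dev}. It follows that for every ball $B$, the set $\Phi(B)$ lies in a $\Gamma$-periodic graph.

In general, Lemma \ref{gen} lets us approximate $\rho_1,\dots,\rho_m$, one after the other, by rational vectors for which $\uca_0$ consists of generic vectors. We obtain maps $\Phi_j\to\Phi$, balls $B_j$ exhausting $\HH^3$, and $\Gamma$-periodic graphs $Y_j\supset\Phi_j(B_j)$. Along a subsequence, $\partial Y_j\to S\in\sca_\Gamma$. Then $\la S,\Phi(x)\ra\le0$ for all $x\in\HH^3$, and so for all $x\in\partial\HH^3$.

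Distinct points of $\partial\HH^3$ have negative product. By \eqref{expand}, their images are therefore nonzero, non-proportional null vectors. By \eqref{max}, $\Phi$ induces a continuous injection $\partial\HH^3\to S$. It is onto, since both spaces are homeomorphic to $S^2$.
\end{proof}

\subsection{Density of folded spheres}
We use an indefinite version of the reflection method of Motzkin and Schoenberg \cite{MS} for solving linear inequalities.

\begin{lemma}\label{relax}
For every convex set $\Omega$ of timelike vectors there is a limit $S$ of folded spheres such that $\la S,\Omega\ra\le0$.
\end{lemma}

\begin{proof}
By compactness of $\sca$, it suffices to achieve $\la S,\Theta\ra\le0$ for a finite subset $\Theta\subset\Omega$. There is $\kappa>0$ such that $\la y,y\ra\le-\kappa$ on the convex hull of $\Theta$. Let $\rho_0,\rho_1,\dots$ run periodically through $\Theta$. For $x_0\in\partial\HH^3\subset S^2\times S^2$ put
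$$
x_{n+1}:=\Phi_{\rho_n}(x_n)=x_n+c_n\rho_n,\qquad m_n:=\max_{\rho\in\Theta}\la x_n,\rho\ra^+,
$$
where $c_n\geq0$. For $n'>n$, let $y:=x_{n'}-x_n$ and $s:=c_n+\dots+c_{n'-1}$. Since $x_n$ and $x_{n'}$ are null,
$$
0=2\la x_n,y\ra+\la y,y\ra\le2m_ns-\kappa s^2 .
$$
Hence $\sum_{i\geq n}c_i\le2m_n/\kappa$. This has two consequences. First, $x_n$ converges and $c_n\to0$, so $m_n\to0$. Second, $m_{n'}\le Am_n$ for all $n'\geq n$, with $A$ depending only on $\Theta$. Each $m_n$ is a continuous function of $x_0$, so by compactness $m_n\to0$ uniformly.

The vector $x_n-x_0$ lies in the closed cone spanned by $\Theta$, which is disjoint from the compact set $-\partial\HH^3$. So the $x_n$ are uniformly bounded away from $0$. Any subsequential limit of the folded spheres $\{\RR_+x_n:x_0\in\partial\HH^3\}$ therefore has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
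The convex set $\Omega:=\{\rho\in V:\la\rho,\partial Y\ra<0\}$ is nonempty by \eqref{conv}, and so its closure contains $\partial Y$. If $\rho\in\Omega$ and $x\in\partial Y$ satisfy $\rho_+=|\rho_+|x_+$, then $0>\la\rho,x\ra\geq|\rho_+|-|\rho_-|$. Thus $\Omega$ consists of timelike vectors. The sphere $S$ of Lemma \ref{relax} satisfies $\la S,\partial Y\ra\le0$, so $S=\partial Y$ by \eqref{max}. Hence $\partial Y$ is a limit of folded spheres, and Proposition \ref{folded} applies.
\end{proof}

The last assertion of Theorem \ref{main} needs one more observation.

\begin{lemma}\label{orbit}
There is a sphere $S_\infty$ such that the closure of its $\Sl_4(\RR)$-orbit contains the boundary of every entire graph.
\end{lemma}

\begin{proof}
Call a set of null rays {\it negative} if any two of them have negative product. Folded spheres are negative. So there is a sequence of finite negative sets $X_i$, each with at least three points, such that every $\partial Y$ is the Hausdorff limit of a subsequence. Pick $p_i\ne q_i$ in $X_i$. The sets $X_i':=X_i\setminus\{p_i,q_i\}$ still accumulate at every $\partial Y$.

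We choose $g_n\in\Sl_4(\RR)$ inductively so that $g_1X_1'\cup\dots\cup g_nX_n'\cup\{g_np_n\}$ is negative. Given $p:=g_np_n$, first move $X_{n+1}$ so that $q_{n+1}$ goes to a ray $q$ with $\la p,q\ra<0$. Then apply the isometry that multiplies $p$ by $e^t$ and $q$ by $e^{-t}$ and fixes $\{p,q\}^\perp$. As $t\to\infty$ all the other points of $X_{n+1}$ tend to $p$, so a large $t$ gives $g_{n+1}$.

The positive linear combinations of two or more distinct elements of $\bigcup g_iX_i'$ form a convex set of timelike vectors. By Lemma \ref{relax} and \eqref{max}, some sphere $S_\infty$ contains $\bigcup g_iX_i'$. The spheres $g_i^{-1}S_\infty\supset X_i'$ accumulate at every $\partial Y$.
\end{proof}

\section{$G_2$-geometry over maximal submanifolds}\label{geom}

\subsection{Ball's construction}\label{ball}
We recall the construction of \cite{Ba} in our normalization. Let $\xi:\Sigma\to\HH^{3,2}$ be the inclusion of a maximal submanifold, so that $\Delta\xi=3\xi$, where now $\Delta=\operatorname{div}\operatorname{grad}$. Regard $\xi$ as a $2$-form on $M_\Sigma=\Sigma\times\RR^4$. Let $\nu$ be the volume form of $\Sigma$ and $\mu:=dy^{1234}$. For an orthonormal frame $e_i$ of $\Sigma$, the forms $\omega_i:=e_i(\xi)$ satisfy $\omega_i\wedge\omega_j=2\delta_{ij}\mu$. So for exactly one orientation of $\Sigma$ the closed $3$-form
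$$
\vp_\Sigma:=\nu+d\xi=e^{123}+\sum_i e^i\wedge\omega_i
$$
is positive, and then
\begin{equation}\label{psi}
\ast\vp_\Sigma=\mu+e^{23}\wedge\omega_1+e^{31}\wedge\omega_2+e^{12}\wedge\omega_3 .
\end{equation}
On each fiber $\RR^4$ the $\omega_i$ are self-dual and $\xi$ is anti-self-dual. Hence $d\ast\vp_\Sigma=\nu\wedge\Delta\xi=-3\ast\xi$, so $\tau=3\xi$. This gives $|\tau|^2=18$ and $\ast(\tau\wedge\tau)=-18\nu$, and both sides of \eqref{ERP} equal $3\,d\xi$. The metric is complete if $\Sigma$ is.

For $A\in\Sl_4(\RR)$ and $b\in\RR^4$, the map $(x,y)\mapsto((A^{-1})^*x,Ay+b)$ is an equivalence $M_\Sigma\to M_{A\Sigma}$. Thus if $\Lambda\subset\Sl_4(\ZZ)$ acts freely, properly and cocompactly on $\Sigma$, then
\begin{equation}\label{quot}
M_\Sigma/(\Lambda\ltimes n\ZZ^4),\qquad n\geq1,
\end{equation}
is a compact ERP manifold. It is a $T^4$-bundle over $\Sigma/\Lambda$ with monodromy group $\Lambda$.

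\subsection{The compact examples}
On a complete connected spacelike $3$-manifold immersed in $\HH^{3,2}$, the map $x\mapsto x_+$ does not decrease lengths, so it is a covering of $\RR^3$. Such a manifold is therefore an entire graph. We use the following result, lifted from projective space to the quadric.

\begin{theorem}\label{sst}\cite[Theorem A]{SST}
The map $\Sigma\mapsto\partial\Sigma$ is a homeomorphism from the space of complete maximal submanifolds, with smooth convergence on compact sets, onto the space of spheres that contain no pair $\pm x$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{dense}]
The level $3$ congruence subgroup of $\Sl_4(\ZZ)$ is torsion-free and maps isomorphically onto an arithmetic group $\Gamma$. Given $\Sigma$, Theorem \ref{spheres} provides $\Gamma$-periodic graphs $Y_j$ with $\partial Y_j\to\partial\Sigma$. Let $\Lambda_j$ be the corresponding word-hyperbolic groups. By \eqref{conv} and Theorem \ref{sst}, there are complete maximal submanifolds $\Sigma_j\to\Sigma$ with $\partial\Sigma_j=\partial Y_j$, and they are $\Lambda_j$-invariant by uniqueness.

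The action on $\Sigma_j$ is proper, because $x\mapsto T_x\Sigma_j$ is an equivariant map to the Riemannian symmetric space of positive $3$-planes in $V$. It is free because $\Lambda_j$ is torsion-free. The $3$-manifolds $\Sigma_j/\Lambda_j$ and $Y_j/\Lambda_j$ are aspherical with the same fundamental group. So $H_3(\Sigma_j/\Lambda_j;\ZZ/2)\neq0$, and $\Sigma_j/\Lambda_j$ is closed. Since $\Lambda_j$ is word-hyperbolic, this manifold admits a hyperbolic metric by geometrization.
\end{proof}

\begin{proof}[Proof of {\rm (iii)$\Rightarrow$(i)} and of the last assertion of Theorem \ref{main}]
Containing a pair $\pm x$ is a closed invariant condition on spheres. Hence the sphere of Lemma \ref{orbit} contains no such pair, and it bounds a complete maximal submanifold $\Sigma_\infty$. Take $\Sigma_j\to\Sigma_\infty$ and $\Lambda_j$ as in Theorem \ref{dense}. Writing all submanifolds as graphs over $\RR^3$, we have $\vp_{\Sigma_j}\to\vp_{\Sigma_\infty}$ smoothly on compact subsets of $\RR^7$.

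Let $U_j\subset\RR^7$ be the Euclidean ball of radius $j$. Only finitely many translates of $U_j$ under $\Lambda_j\ltimes\ZZ^4$ meet $U_j$. So for $n_j$ large, after replacing $\Lambda_j$ by its level $n_j$ congruence subgroup, $U_j$ embeds in the compact ERP manifold $M_j:=M_{\Sigma_j}/(\Lambda_j\ltimes n_j\ZZ^4)$ of \eqref{quot}. Thus $M_{\Sigma_\infty}$ is a limit of the $M_j$.

For any complete maximal $\Sigma$, Lemma \ref{orbit} and Theorem \ref{sst} give $A_i\in\Sl_4(\RR)$ with $A_i\Sigma_\infty\to\Sigma$. Each $M_{A_i\Sigma_\infty}$ is equivalent to $M_{\Sigma_\infty}$, so by a diagonal argument $M_\Sigma$ is also a limit of the $M_j$.
\end{proof}

\subsection{Constant scalar curvature}
Bryant \cite[Remark 13]{B} derived from \eqref{ERP} the local identities $d(\tau^3)=0$ and $d|\tau|^2=\frac29\ast(\tau^3)$. So $|\tau|^2$ is harmonic, hence constant on a compact connected manifold. This gives (i)$\Rightarrow$(ii).

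For (ii)$\Rightarrow$(iii) we need the following lemma. The identity \eqref{sek} in its proof is due to Sekigawa \cite{Se}; see \cite[\S5]{Ke} for an earlier use of it on noncompact manifolds.

\begin{lemma}\label{ak}
Let $\xi$ be a closed self-dual $2$-form with $|\xi|^2=2$ on a complete oriented Ricci flat $4$-manifold. Then $\xi$ is parallel and the bundle $\Lambda^+$ is flat.
\end{lemma}

\begin{proof}
Let $\mu$ be the volume form. Take a local orthogonal frame $\sigma_1,\sigma_2,\sigma_3=\xi$ of $\Lambda^+$ of equal lengths, and put $\sigma:=\sigma_1+\im\sigma_2$. For a complex $1$-form $a$ and a real $1$-form $b$,
$$
\nabla\xi=\operatorname{Re}(\bar a\otimes\sigma),\qquad\nabla\sigma=-a\otimes\xi+\im b\otimes\sigma .
$$
Use the almost complex structure for which $\sigma$ has type $(2,0)$. Then $d\xi=0$ says that $a\wedge\bar\sigma=0$, i.e., $a$ has type $(0,1)$. So the self-dual part of $\beta:=\im\bar a\wedge a$ is $f\xi$, with $|f|=\frac12|a|^2$.

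By Ricci flatness, the curvature of $\Lambda^+$ is $\sigma_i\mapsto F_j\otimes\sigma_k-F_k\otimes\sigma_j$ for cyclic $(i,j,k)$, where $F_i=\sum W_{ij}\sigma_j$ and $W$ is symmetric and traceless. Computing it on $\sigma$ gives
$$
A:=da-\im b\wedge a=\im(F_1+\im F_2),\qquad db=F_3-\tfrac12\beta .
$$
Differentiating $a\wedge\bar\sigma=0$ gives $A\wedge\bar\sigma+\im\beta\wedge\xi=0$, that is, $W_{33}=f$. The $3$-form $\bar a\wedge A$ is globally defined, and
\begin{equation}\label{sek}
d(\bar a\wedge A)=\bar A\wedge A+db\wedge\beta=\left(|A|^2+\tfrac12|a|^4\right)\mu .
\end{equation}
Multiply by $\eta^4$, where $\eta\geq0$ is Lipschitz with compact support, and integrate by parts. The left side is bounded by a constant times $\int\eta^3|d\eta||a||A|$, so Young's inequality gives
$$
\int\eta^4(|A|^2+|a|^4)\le C\int|d\eta|^4 .
$$
Take $\eta=\min\{1,(2-\log r/\log R)^+\}$, where $r$ is the distance to a point. Balls of radius $r$ have volume $O(r^4)$ by Bishop's inequality, so the right side is $O((\log R)^{-3})$. Hence $a=0$ and $A=0$, and then $W=0$.
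\end{proof}

\begin{proof}[Proof of {\rm (ii)$\Rightarrow$(iii)}]
Scale so that $|\tau|^2=18$ and put $\xi:=\tau/3$. By Bryant's identity, $\tau^3=0$. As in \cite[Remark 13]{B}, there is then an orthogonal splitting $TM=\pca\oplus\qca$ of ranks $3$ and $4$, with volume forms $\nu$ and $\mu$. With respect to it, $\vp$ and $\ast\vp$ have pointwise the shape given in Section \ref{ball}, and $\xi$ is an anti-self-dual form on $\qca$ with $\xi^2=-2\mu$. Equation \eqref{ERP} reads $d\xi=\vp-\nu$. Hence $d\nu=0$ and $d\mu=-\xi\wedge d\xi=0$. So $\pca$ and $\qca$ are integrable, and their leaves are complete because $M$ is.

Use local coordinates $(x,y)$ with $\pca=\ker dy$ and $\qca=\ker dx$. Let $\partial_a:=\partial/\partial x^a$, $h_{ab}:=g(\partial_a,\partial_b)$ and $\xi_a:=\partial_a\xi$. Then $\mu$ does not depend on $x$, and $\det h$ does not depend on $y$. The forms $\xi$ and $\xi_a$ are closed on the $\qca$-leaves, the $\xi_a$ are self-dual, and $\xi_a\wedge\xi_b=2h_{ab}\mu$. By \eqref{psi}, $\ast\vp=\mu+\sum h^{ab}\iota_{\partial_a}\nu\wedge\xi_b$. So the equation $d\ast\vp=3\nu\wedge\xi$ splits into
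\begin{equation}\label{split}
d_y\Big(\sum_bh^{ab}\xi_b\Big)=0,\qquad\Delta_h\xi=3\xi,
\end{equation}
where $\Delta_h$ acts in the variables $x$. Holonomy extends the frame $\partial_a$ over the universal cover of any $\qca$-leaf, and likewise trivializes $\qca$ over the universal cover of any $\pca$-leaf.

The first equation in \eqref{split} says that $(\xi_a)$ is a torsion-free hypersymplectic structure on the universal cover of each $\qca$-leaf. Fine and Yao \cite[Theorem 4.3]{FY} proved that a complete such structure is hyperk\"ahler. Thus $h_{ab}$ does not depend on $y$, the $\xi_a$ are parallel along the leaves, and the leaves are Ricci flat. Lemma \ref{ak}, applied with the opposite orientation, shows that $\xi$ is parallel too and that the $\qca$-leaves are flat.

The second equation says that $\xi$ maps the universal cover of each $\pca$-leaf isometrically onto a complete maximal submanifold. By Ishihara's theorem \cite{I}, the second fundamental form $\mathrm{II}$ of such a submanifold is bounded by a universal constant. Consider the Hessian
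$$
\partial_a\xi_b-\sum_c\Gamma_{ab}^c\,\xi_c=h_{ab}\,\xi+\mathrm{II}_{ab},
$$
where the Christoffel symbols of $h$ depend only on $x$. On the universal cover $\RR^4$ of a $\qca$-leaf, the left side is closed, while the right side is anti-self-dual and bounded. It is therefore a bounded harmonic form, hence parallel. So $\partial_a\xi_b$ is parallel along the $\qca$-leaves.

The leaf metric $g_\qca$ is determined algebraically by the $\xi_b$ and $\mu$, so $\partial_ag_\qca$ is parallel as well. Consequently the flat Levi-Civita connection of the leaves does not depend on $x$. We may thus take the coordinates $y$ to be affine, with $\mu=dy^{1234}$. They are unique up to $\Sl_4(\RR)\ltimes\RR^4$, so they extend to a map $y:M\to\RR^4$, as $M$ is simply connected.

The commuting vector fields $\partial/\partial y^i$ are parallel along complete leaves, so they are complete. Their flows identify $M$ with $\Sigma\times\RR^4$, where $\Sigma:=y^{-1}(0)$ is a $\pca$-leaf. The form $\xi$ does not depend on $y$ and embeds $\Sigma$ as a complete maximal submanifold. Finally, $\vp=\nu+d\xi=\vp_\Sigma$.
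\end{proof}

The uniqueness of the coordinates $y$ also shows that $M_\Sigma$ and $M_{\Sigma'}$ are equivalent only if $\Sigma'=A\Sigma$ for some $A\in\Sl_4(\RR)$. By Theorem \ref{sst}, the limits in Theorem \ref{main} therefore form an infinite-dimensional family even up to equivalence.

\end{document}
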